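\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shJ}{\mathcal{J}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\hM}{\widehat{M}}
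\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Ample Divisors Contain the Expected Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 3$, let $D\subset X$ be an effective ample divisor, and let $C\subset X$ be a rational curve. Assume that $C$ is \emph{free}, so that $T_X$ pulls back to a globally generated bundle on its normalization. The deformations of $C$ depend on $-K_X\cdot C+n-3$ parameters, and lying in $D$ imposes $D\cdot C+1$ conditions on them. One therefore expects a rational curve in $D$ as soon as $(K_X+D)\cdot C\le n-4$. For lines in $\PP^n$ this is the familiar range $\deg D\le 2n-3$. On an arbitrary $X$ the parameter count does not show that a solution exists, and Mori's theorem cannot be applied to $D$ once $K_D$ is nef. We prove that the expectation is always correct.

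\begin{theorem}\label{thm-main}
If $C$ is free and $(K_X+D)\cdot C\le n-4$, then $D$ contains a rational curve. Moreover, $C$ is numerically equivalent in $X$ to a $\QQ$-linear combination of rational curves which lie in $D$ and have $D$-degree at most $D\cdot C$.
\end{theorem}

The divisor may have arbitrary singularities and need not move in its linear system. The proof also applies if $X$ is only normal, $D$ is an ample $\QQ$-Cartier Weil divisor and $C$ lies in the smooth locus of $X$. By \cite{Xu26}, every klt Fano variety has free rational curves in its smooth locus.

The bound is sharp for every $n$. Let $X=\PP^1\times A$ with $A$ an abelian variety of dimension $n-1$, and define $D$ by $\sum_{i=0}^{n-1}a_ix^iy^{n-1-i}=0$, where the $a_i$ are general sections of a very ample line bundle on $A$. The $a_i$ have no common zero. Hence $D$ is finite over $A$ and contains no rational curve, while $(K_X+D)\cdot C=n-3$ for $C=\PP^1\times\{a\}$.

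\begin{corollary}\label{cor-main}
Assume that $n\ge 4$.
\begin{enumerate}
\item If $X$ is Fano and $D\equiv -aK_X$ with $0<a\le \frac{2n-3}{n+1}$, then $D$ contains a rational curve.
\item If $D$ is smooth and contains no rational curve, then $K_X+D$ is ample.
\end{enumerate}
\end{corollary}

For $n\ge5$, part (1) goes past the Calabi-Yau value $a=1$ and gives rational curves on divisors of general type. Its constant cannot be improved, since a very general hypersurface of degree $2n-2$ in $\PP^n$ contains no rational curve \cite{Vo96}. Part (2) gives the conclusion of Kobayashi's ampleness conjecture for $D$. That conjecture, proved in \cite{OA26}, assumes the absence of all entire curves, whereas here only rational curves are excluded.

For $X=\PP^n$, Theorem~\ref{thm-main} is classical, see \cite{BV78,DM98}. The most general earlier result known to us in the full range is due to Mioranci \cite[Theorem 1.3]{Mi26}, who obtained the same bound for lines on hypersurfaces in rational homogeneous varieties by Schubert calculus. For arbitrary $X$, Wang \cite{Wa16} studied the question of when the rational curves of $X$ force rational curves on $D$. His results, like the related ones of Lu and Zhang \cite{LZ17}, give uniruledness of $D$ and require that $K_X+D$ is not pseudoeffective.

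We will deduce Theorem~\ref{thm-main} from a statement which involves neither smoothness nor the canonical class. By a \emph{family of rational curves} of class $\beta$ on a projective variety $X$ we mean an irreducible closed subvariety $R$ of the coarse moduli space of $\oM_{0,0}(X,\beta)$ whose general point is the normalization of a rational curve. The \emph{components} of a member of $R$ are the images of the non-contracted irreducible components of its source. They are rational curves.

\begin{theorem}\label{thm-family}
Let $X$ be a complex projective variety and $D$ an effective ample Cartier divisor. Let $R$ be a family of rational curves of class $\beta$, and suppose that the preimage of $D$ in the general member consists of $k$ points. Assume that
\begin{enumerate}
\item $\dim R\ge k+1$,
\item the members of $R$ sweep out a variety of dimension at least three,
\item no point of $X\setminus D$ lies on all members of $R$.
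\end{enumerate}
Then $\beta$ is numerically equivalent to a $\QQ$-linear combination of components of members of $R$ which are contained in $D$.
\end{theorem}

The rulings of a cone over an abelian surface, with $D$ the base of the cone, show that (3) is needed. Lines through a fixed point are also the case that has to be excluded in \cite[\S4]{Mi26}.

The proof rests on the relation between the bundle $\shB=R^1\pi_*f^*\shO_X(-D)$ and the curves of maximal contact with $D$, where $\pi$ is the universal curve and $f$ the universal map. For virtual classes this relation is due to van Garrel, Graber and Ruddat \cite{GGR19}. When $X$ and $D$ are smooth, they identify the Euler class of $\shB$, up to a nonzero factor, with the class of maximal contact curves. We establish a counterpart in coherent cohomology, Theorem~\ref{thm-comparison}, which holds for every family: in low degrees, cohomology can be computed on the formal neighborhood of the maximal contact locus. The models for it are the theorems of Gaffney and Lazarsfeld \cite{GL80} and of Lazarsfeld \cite{La80} on branched coverings of projective space. Indeed, $\shB^\vee$ is the Tschirnhausen bundle of the covering defined by the intersections with $D$. It can fail to be ample along reducible curves, so a different proof is required.

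The same comparison produces rational curves which meet $D$ in few points.

\begin{theorem}\label{thm-complement}
Let $X$ be a complex projective manifold of dimension $n\ge2$, let $D$ be an effective ample divisor containing no rational curve, and let $r\ge1$. Suppose that the normalization of every rational curve in $X$ has more than $r$ points over $D$. Then $(K_X+D)\cdot C\ge n+r-2$ for every rational curve $C\subset X$, and $K_X+\frac{n+1}{2n+r-1}D$ is nef.
\end{theorem}

For $X=\PP^n$ and $r=2$ this is Zaidenberg's bound $\deg D\ge 2n+1$ \cite{Za87}. Very general hypersurfaces of degree $2n+r-1$ show that it is sharp for all $n$ and $r$, by \cite{Cl86,PR07}. The case $r=1$ shows that a Mori hyperbolic pair with $D$ smooth and ample has $K_X+D$ ample. It thus gives \cite[Conjecture 1.1]{LZ17} for such $D$, while the ampleness result \cite[Theorem 1.3]{LZ17} needs $n-2$ boundary components. For curves with $(K_X+D)\cdot C<0$, see also the logarithmic bend-and-break of Chen and Tseng \cite{CT26}, which needs no ampleness.

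It is natural to ask for the same result in higher codimension.

\begin{conjecture}
Let $D_1,\dots,D_c$ be effective ample divisors on a projective manifold $X$ of dimension $n\ge c+2$. If some free rational curve $C$ satisfies $(K_X+\sum D_i)\cdot C\le n-c-3$, then $D_1\cap\dots\cap D_c$ contains a rational curve.
\end{conjecture}

This holds for $X=\PP^n$ by \cite{DM98}. We do not prove it for $c>1$. To iterate Theorem~\ref{thm-family}, one would need to know that the curves found in $D_1$ again satisfy condition (3).

\section{Deducing the main result from the comparison theorem}\label{sec-deduce}

The argument for Theorem~\ref{thm-family} runs as follows. If the conclusion fails, some line bundle $N$ has nonzero degree on $\beta$ and degree zero on all components lying in $D$. Along the preimage of $D$ in the universal curve, $N$ then descends to a finite cover of the parameter space. This cover is totally ramified over the maximal contact locus $Z$, and the comparison theorem shows that formally along $Z$ the bundle comes from the parameter space itself. Taking a logarithmic derivative, we obtain linear functionals on the regular functions on $X\setminus D$ which kill the ideal of a general curve of the family but do not kill $1$. By the Nullstellensatz, the curves have a common point.

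\subsection{Setup}\label{sec-setup}
Until the end of \S\ref{sec-compare}, $X$ is a complex projective variety, $D$ is an effective ample Cartier divisor, and $R$ is a family of rational curves whose general member has exactly $k$ points over $D$. We set $m=\dim R$ and $U=X\setminus D$, so that $U$ is affine and $k\ge1$. Only the support of $D$ matters, so we take $D$ to be very ample.

After a finite cover of an open subset of $R$, we can label the $k$ points and obtain a morphism to the proper Deligne-Mumford stack $\oM_{0,k}(X,\beta)$. By Chow's lemma and resolution of singularities, there are then a projective manifold $M$, a generically finite surjection $M\to R$, and a family of $k$-pointed genus zero stable maps
$$\pi:\shC\to M,\qquad \sigma_1,\dots,\sigma_k:M\to\shC,\qquad f:\shC\to X$$
with the following properties. Each fiber $f_t:\shC_t\to X$ has the same components as the corresponding member of $R$. For $t$ in a dense open set $M^\circ$, which is quasi-finite over $R$, the map $f_t$ is the normalization of a rational curve $C_t$ and $f_t^{-1}(D)=\{\sigma_1(t),\dots,\sigma_k(t)\}$. These properties persist under pullback by a birational morphism from another projective manifold to $M$. We call this operation a \emph{modification} of $M$.

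The scheme $\shC$ is integral, projective and Gorenstein, with $\omega_\shC=\omega_\pi\otimes\pi^*\omega_M$. Its restriction to a smooth curve in $M$ which meets $M^\circ$ is a surface with singularities of type $A$. So $\shC$ is locally the total space of a deformation of such a surface over a smooth base, and it has rational singularities by \cite{El78}. The Kawamata-Viehweg theorem \cite[Theorem 4.3.1 and Example 4.3.7]{La04}, applied on a resolution, therefore gives
\begin{equation}\label{eq-KV}
H^i(\shC,A^{-1})=0\qquad\text{for $A$ nef of numerical dimension greater than $i$.}
\end{equation}

Set $L=f^*\shO_X(D)$. Let $s$ denote the section defining $D$ as well as its pullback, and let $\shD=f^*D$. This is an effective Cartier divisor on $\shC$ containing the sections $\sigma_i$. It may contain components of fibers, so it need not be flat over $M$.

\subsection{The comparison theorem}
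Let $j\ge1$. On a fiber $\shC_t$, the bundle $L^j$ is globally generated of positive degree. Hence $H^0(\shC_t,L^{-j})=0$ and $H^1(\shC_t,L^j)=0$. The sheaves
$$\shB_j=R^1\pi_*L^{-j},\qquad \shV_j=\pi_*L^j$$
are therefore locally free and commute with base change. Relative duality gives
\begin{equation}\label{eq-duality}
R\pi_*(\omega_\pi\otimes L^j)=\shB_j^\vee,\qquad R^1\pi_*(\omega_\pi\otimes L^{-j})=\shV_j^\vee .
\end{equation}
Set $\shA_j=\pi_*\shO_{j\shD}$. Since $R\pi_*\shO_\shC=\shO_M$, the ideal sequence of $j\shD$ yields an exact sequence
\begin{equation}\label{eq-tschirnhausen}
0\lra\shO_M\lra\shA_j\lra\shB_j\lra0 .
\end{equation}
Each of the algebra homomorphisms $\sigma_i^*:\shA_j\to\shO_M$ splits this sequence.

It follows that the Stein factorization $S_j=\Spec_M\shA_j$ of $j\shD\to M$ is finite and flat over $M$. Its points over $t\in M$ are the connected components of $f_t^{-1}(D)$. By flatness every irreducible component of $S_j$ dominates $M$, so $S_j$ is set-theoretically the union of the $k$ sections $\bar\sigma_i:M\to S_j$ induced by the $\sigma_i$. In other words, every connected component of $f_t^{-1}(D)$ contains a marked point.

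Let $P(t)$ be the partition of $\{1,\dots,k\}$ which groups the marked points according to these connected components. We say that two marked points \emph{collide} at $t$ if they are in the same block of $P(t)$. This is a closed condition, since it says that two sections of $S_j$ meet. For $r\ge1$ we obtain closed sets
$$Z_r=\{t\in M : f_t^{-1}(D)\text{ has at most $r$ connected components}\}.$$
The \emph{maximal contact locus} is $Z=Z_1$. Let $\shI$ be its ideal sheaf, $Z^{(l)}$ the subscheme defined by $\shI^l$, and $\hM$ the formal completion of $M$ along $Z$. For a coherent sheaf $\shF$ we abbreviate the cohomology of its completion by $H^i(\hM,\shF)$. We have
\begin{equation}\label{eq-limit}
H^i(\hM,\shF)=\varprojlim_l H^i(M,\shF/\shI^l\shF)
\end{equation}
by \cite[$0_{\rm III}$, 13.3.1]{EGA}, as the groups on the right are finite-dimensional. The same holds on the completion $\widehat\shC$ of $\shC$ along $\pi^{-1}(Z)$.

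The next statement is established in \S\ref{sec-divisors} and \S\ref{sec-compare}. It does not use conditions (1)--(3) of Theorem~\ref{thm-family}.

\begin{theorem}\label{thm-comparison}
After a modification of $M$, the following hold.
\begin{enumerate}
\item If $m\ge k-r$, then $Z_r\neq\emptyset$.
\item If $\shF$ is $\shO_M$ or one of the $\shB_j$, then $H^i(M,\shF)\to H^i(\hM,\shF)$ is bijective for $i\le m-k$.
\end{enumerate}
\end{theorem}

\subsection{Applying the comparison theorem}
Assume now the hypotheses of Theorem~\ref{thm-family}. The numerical dimension of $L$ is $\dim f(\shC)\ge3$, so $H^1(M,\shB_j)=H^2(\shC,L^{-j})=0$ by \eqref{eq-KV}. Since $m-k\ge1$, Theorem~\ref{thm-comparison} gives
\begin{equation}\label{eq-formal}
Z\neq\emptyset,\qquad H^0(\hM,\shO_M)=\CC,\qquad H^1(\hM,\shB_j)=0\quad\text{for all }j\ge1 .
\end{equation}

Let $N$ be a line bundle on $X$ which has degree zero on every component of a member of $R$ that lies in $D$. By the duality between numerical classes of curves and of line bundles, it suffices to prove that $N\cdot\beta=0$. Set
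$$\Theta=f^*N\otimes\pi^*\sigma_1^*f^*N^{-1}.$$
This bundle has degree $N\cdot\beta$ on the fibers of $\pi$, and $\sigma_1^*\Theta$ is trivial.

\begin{lemma}\label{lem-trivial}
For all $j,l\ge1$, the restriction of $\Theta$ to $(j\shD)\times_MZ^{(l)}$ is trivial.
\end{lemma}

\begin{proof}
We first descend $\Theta|_{j\shD}$ to $S_j$. Fix $t\in M$, let $F_a$ run through the irreducible components of $\shC_t$ which are not contained in $\shD$, and put $n_a=\deg\Theta|_{F_a}$. On all other components $\Theta$ has degree zero, because these are either contracted by $f$ or mapped onto a curve in $D$. Over an \'etale neighborhood of $t$, choose sections $\tau_a$ which lie in the smooth locus of $\pi$, avoid $\shD$, and meet $F_a$. Then $\Theta(-\sum n_a\tau_a)$ has degree zero on every component of the tree $\shC_t$, so it is trivial on $\shC_t$. As $H^1(\shC_t,\shO)=0$, a trivialization extends over a smaller neighborhood of $t$. Since the $\tau_a$ avoid $\shD$, the bundle $\Theta|_{j\shD}$ is trivial over that neighborhood. Consequently $\pi_*(\Theta|_{j\shD})$ is an invertible $\shA_j$-module. It defines a line bundle $\bar\Theta$ on $S_j$ which pulls back to $\Theta|_{j\shD}$, and $\bar\sigma_1^*\bar\Theta$ is trivial.

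Now let $S^{(l)}=S_j\times_MZ^{(l)}$. By the definition of $Z$, the closed embedding $\bar\sigma_1:Z^{(l)}\to S^{(l)}$ is surjective. Its ideal $\shJ_l$ is therefore nilpotent, and the splitting of \eqref{eq-tschirnhausen} identifies $\shJ_l$ with $\shB_j/\shI^l\shB_j$. We have
$$\shO_{S^{(l)}}^\times=\shO_{Z^{(l)}}^\times\times(1+\shJ_l),$$
and the logarithm is an isomorphism $1+\shJ_l\to\shJ_l$. Thus
$$\ker\big(\bar\sigma_1^*:\Pic S^{(l)}\to\Pic Z^{(l)}\big)\cong H^1(M,\shB_j/\shI^l\shB_j),$$
compatibly with restriction from $l+1$ to $l$. By \eqref{eq-limit}, the bundles $\bar\Theta|_{S^{(l)}}$ together define an element of $H^1(\hM,\shB_j)$. This group vanishes by \eqref{eq-formal}, so they are all trivial.
\end{proof}

\begin{lemma}\label{lem-functional}
For every $j\ge1$ there is a section $\varepsilon_j\in H^0(\hM,\shV_j^\vee)$ with $\varepsilon_j(s^j)=N\cdot\beta$.
\end{lemma}

\begin{proof}
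Let $\gamma\in H^1(\shC,\omega_\pi)$ be the image of the class of $\Theta$ under
$$d\log:\shO_\shC^\times\lra\Omega_{\shC/M}\lra\omega_\pi .$$
It induces a section of $R^1\pi_*\omega_\pi=\shO_M$. Restricting to a smooth fiber shows that this section is the constant $N\cdot\beta$, with the usual normalization of the trace.

The relative differential is $\shO_M$-linear and takes multiples of $s^{j+1}$ to multiples of $s^j$. Hence the reduction of $d\log$ modulo $s^j$ and $\shI^l$ factors through the sheaf of units of $((j+1)\shD)\times_MZ^{(l)}$. By Lemma~\ref{lem-trivial}, $\gamma$ maps to zero in $H^1(\shC,\omega_\pi|_{(j\shD)\times_MZ^{(l)}})$ for every $l$, and therefore in $H^1(\widehat\shC,\omega_\pi|_{j\shD})$. Completing the exact sequence
$$0\lra\omega_\pi\otimes L^{-j}\stackrel{s^j}{\lra}\omega_\pi\lra\omega_\pi|_{j\shD}\lra0,$$
we see that $\gamma$ lifts to $H^1(\widehat\shC,\omega_\pi\otimes L^{-j})$. Higher direct images commute with completion \cite[III, 4.1.5]{EGA}, so by \eqref{eq-duality} a lift induces a section $\varepsilon_j$ of $\shV_j^\vee$ over $\hM$. The map $R^1\pi_*(\omega_\pi\otimes L^{-j})\to R^1\pi_*\omega_\pi$ is evaluation at $s^j$, which gives the asserted formula.
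\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-family}]
Let $V_j=H^0(X,\shO_X(jD))$. For $g\in V_j$, the function $\varepsilon_j(f^*g)$ on $\hM$ is constant by \eqref{eq-formal}. This defines a linear form $\lambda_j:V_j\to\CC$ with $\lambda_j(s^j)=N\cdot\beta$.

Let $\shK_j$ be the kernel of $V_j\otimes\shO_M\to\shV_j$. Over $\hM$, the map $\lambda_j\otimes1:V_j\otimes\shO_M\to\shO_M$ factors through $\shV_j$. The ideal $(\lambda_j\otimes1)(\shK_j)$ is thus contained in every power of $\shI$. Since $M$ is integral and $Z\ne\emptyset$, it is zero by Krull's intersection theorem. For $t$ in a dense open set $M_j\subset M^\circ$, the fiber of $\shK_j$ at $t$ consists of all sections in $V_j$ which vanish on $C_t$. So $\lambda_j$ kills these sections.

The set $\bigcap_jM_j$ is Zariski dense in $M$ because $\CC$ is uncountable, and passing through a given point is a closed condition on $t\in M$. By condition (3), the curves $C_t$ with $t\in\bigcap_jM_j$ therefore have no common point in $U$. The Nullstellensatz gives a finite sum $1=\sum_ag_a$ in $\shO(U)$, where $g_a$ vanishes on $C_{t_a}\cap U$ for some $t_a\in\bigcap_jM_j$. For large $j$, each $g_as^j$ is an element of $V_j$ vanishing on $C_{t_a}$. We conclude that
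$$N\cdot\beta=\lambda_j(s^j)=\sum_a\lambda_j(g_as^j)=0,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The scheme $\Hom(\PP^1,X)$ is smooth of dimension $-K_X\cdot C+n$ at the normalization of $C$. The deformations of this map cover a dense open subset of $X$, and a general one avoids any given point \cite[II.3.5 and II.3.7]{Ko96}. Their closure is a family $R$ of rational curves which satisfies conditions (2) and (3) of Theorem~\ref{thm-family}. Its general member is not contained in $D$, so $k\le D\cdot C$, and
$$\dim R=-K_X\cdot C+n-3\ge D\cdot C+1\ge k+1 .$$
Theorem~\ref{thm-family} applies. Components of members of $R$ have $D$-degree at most $D\cdot C$, and the linear combination is not empty because $D\cdot C>0$.
\end{proof}

\section{Finding nef and big divisors on the collision loci}\label{sec-divisors}

We return to the setup of \S\ref{sec-setup}. For a nonempty proper subset $I\subset\{1,\dots,k\}$, let $M_I\subset M$ be the open set where no marked point with label in $I$ collides with one whose label is outside $I$. It contains $M^\circ$.

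\begin{proposition}\label{prop-divisor}
After a modification of $M$, each $M\setminus M_I$ is the support of an effective divisor $W_I$ which is nef and big.
\end{proposition}

Over $M_I$, the scheme $S_j$ is the disjoint union of two parts, one supported on the sections $\bar\sigma_i$ with $i\in I$ and one on the remaining sections. Let $e_{I,j}\in H^0(M_I,\shA_j)$ be the idempotent which equals $1$ on the first part and $0$ on the second, and let $b_{I,j}\in H^0(M_I,\shB_j)$ be its image. For $i\in I$ and $i'\notin I$, the difference $\sigma_i^*-\sigma_{i'}^*$ induces a linear form $\delta$ on $\shB_1$ with $\delta(b_{I,1})=1$.

In particular $b_{I,1}$ is a nonzero rational section of $\shB_1$, and it defines a rational section of the associated projective bundle. We modify $M$ so that these sections become morphisms for all $I$. Since $\shB_1$ commutes with base change, each $b_{I,1}$ is then a rational section of a line subbundle of $\shB_1$. We define $W_I$ as the negative of its divisor. The subbundle is $\shO_M(-W_I)$, and dualizing gives a surjection
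\begin{equation}\label{eq-quotient}
\shB_1^\vee\lra\shO_M(W_I).
\end{equation}
Proposition~\ref{prop-divisor} is the combination of the next three lemmas.

\begin{lemma}
The divisor $W_I$ is effective with support $M\setminus M_I$.
\end{lemma}

\begin{proof}
Locally $b_{I,1}=b/w$, where $b$ generates the subbundle and $w$ is an equation of $W_I$. Then $w=\delta(b)$ is regular, so $W_I$ is effective. Its support is the locus where $b_{I,1}$ is not regular, and hence is disjoint from $M_I$.

Conversely, suppose that $b_{I,1}$ is regular at $t$. For $i'\notin I$, the section $e_{I,1}$ lies in $\ker\sigma_{i'}^*$, which maps isomorphically onto $\shB_1$. So $e_{I,1}$ is regular at $t$ as well. It is a function on $S_1$ with value $1$ at $\bar\sigma_i(t)$ for all $i\in I$ and value $0$ at $\bar\sigma_{i'}(t)$ for all $i'\notin I$. Therefore $t\in M_I$.
\end{proof}

The next lemma reflects the semipositivity of $\pi_*(\omega_\pi\otimes L)$, compare \cite[\S4]{Ko90}. In genus zero there is a short direct argument.

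\begin{lemma}
The divisor $W_I$ is nef.
\end{lemma}

\begin{proof}
Let $T\to M$ be a morphism from a smooth connected projective curve, and fix $t\in T$. Let $d$ be the degree of $L$ on the fibers. By Bertini's theorem, a general section $s'$ of the globally generated bundle $L$ cuts out $d$ reduced smooth points on $\shC_t$. The surface $\shC_T$ is reduced, and each of its irreducible components contains a component of $\shC_t$. So $s'$ defines a Cartier divisor $\shD'\subset\shC_T$, which is finite and \'etale of degree $d$ over a neighborhood of $t$. After replacing $T$ by a finite cover, we may assume that $\shD'\to T$ has $d$ distinct sections $\tau_1,\dots,\tau_d$.

As in \eqref{eq-tschirnhausen}, we have $\shB_1|_T=\pi_*\shO_{\shD'}/\shO_T$. The differences $\tau_a^*-\tau_1^*$ are global sections of $\shB_1^\vee|_T$ which generate it at the generic point. By \eqref{eq-quotient}, one of them gives a nonzero section of $\shO_M(W_I)|_T$. Hence $W_I\cdot T\ge0$.
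\end{proof}

\begin{lemma}
The divisor $W_I$ is big.
\end{lemma}

\begin{proof}
We construct functions on $M_I$ by taking residues. Let $\alpha\in H^0(U,\Omega_U)$. For large $j$, the form $s^j\alpha$ extends to $X$ and pulls back to a section of $\omega_\pi\otimes L^j$, that is, to a section of $\shB_j^\vee$. Pairing with $b_{I,j}$ gives a regular function $\rho_\alpha$ on $M_I$. By the description of Serre duality through residues, we have up to a fixed sign
$$\rho_\alpha(t)=\sum_{i\in I}\Res_{\sigma_i(t)}f_t^*\alpha\qquad\text{for }t\in M^\circ .$$

We claim that these functions separate any $t,t'\in M^\circ$ with $C_t\ne C_{t'}$. Let $\Gamma=f_t^{-1}(U)$, which is $\PP^1$ minus the marked points. The map $\Gamma\to C_t\cap U$ is finite and birational. So there is $h\in\shO(U)$, not identically zero on $\Gamma$, such that every element of $h\cdot H^0(\Gamma,\Omega_\Gamma)$ is the pullback of a form on $U$. Choose also $h'\in\shO(U)$ which vanishes on $C_{t'}\cap U$ and is not identically zero on $\Gamma$.

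Take $i\in I$ and $i'\notin I$, and let $\eta$ be the form on $\PP^1$ with simple poles of residues $1$ and $-1$ at $\sigma_i(t)$ and $\sigma_{i'}(t)$. As $\Gamma$ is affine, a function on $\Gamma$ can be given arbitrary jets at the finitely many zeros of $hh'$. We can therefore find $\varphi\in\shO(\Gamma)$ such that $\eta-d\varphi$ is divisible by $hh'$. Then $\eta-d\varphi=f_t^*(h'\alpha_0)$ for some $\alpha_0\in H^0(U,\Omega_U)$. For $\alpha=h'\alpha_0$ we get $\rho_\alpha(t)\ne0$ and $\rho_\alpha(t')=0$, which proves the claim.

Since $M^\circ\times M^\circ$ is noetherian, finitely many $\rho_\alpha$ already separate all such pairs. As $M^\circ\to R$ is quasi-finite, they define a generically finite map from $M_I$ to an affine space. These functions and the constant $1$ are sections of $\shO_M(lW_I)$ for large $l$, so $W_I$ is big.
\end{proof}

\section{Comparing cohomology on $M$ and on $\hM$}\label{sec-compare}

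We take $M$ as in Proposition~\ref{prop-divisor} and prove Theorem~\ref{thm-comparison}. Let $\shF$ be $\shO_M$ or one of the $\shB_j$, and set $\shG=\omega_M\otimes\shF^\vee$. We bound the cohomology of $\shG$ away from $Z_r$ by filtering $M$ according to the number of blocks of $P(t)$. Filtrations of this kind were used by Diaz \cite{Di84} and Looijenga \cite{Lo95} for covers of $\PP^1$.

For a partition $P$ of $\{1,\dots,k\}$ with at least two blocks, set
$$M_P=\{t\in M: P(t)\text{ refines }P\}=\bigcap_{I\in P}M_I .$$

\begin{lemma}\label{lem-acyclic}
We have $H^q(M_P,\shG)=0$ for $q>0$.
\end{lemma}

\begin{proof}
The set $M_P$ is the complement of the effective nef and big divisor $W=\sum_{I\in P}W_I$. Hence
$$H^q(M_P,\shG)=\varinjlim_l H^q(M,\shG(lW)).$$
For $\shF=\shO_M$, the terms with $l\ge1$ vanish by the Kawamata-Viehweg theorem. For $\shF=\shB_j$, formula \eqref{eq-duality} gives
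$$H^q(M,\shG(lW))=H^q(\shC,\omega_\shC\otimes A),\qquad A=L^j\otimes\pi^*\shO_M(lW).$$
Both factors of $A$ are nef, and $c_1(L)\cdot(\pi^*W)^m=(D\cdot\beta)\,W^m>0$. So $A$ is nef and big for $l\ge1$. The group vanishes by \eqref{eq-KV} and Serre duality on $\shC$.
\end{proof}

\begin{proposition}\label{prop-vanishing}
For $r\ge1$ and $q\ge k-r$, we have $H^q(M\setminus Z_r,\shG)=0$.
\end{proposition}

\begin{proof}
If $k\le r$, then $M\setminus Z_r$ is empty. Otherwise let $\Pi$ be the finite set of partitions of $\{1,\dots,k\}$ with more than $r$ blocks. Declare a subset of $\Pi$ open if it is stable under refinement. The irreducible closed subsets are the closures of points, and the closure of $P$ consists of its coarsenings in $\Pi$. Thus $\Pi$ is a noetherian space of dimension $k-r-1$.

Consider the map $c:M\setminus Z_r\to\Pi$ given by $t\mapsto P(t)$. The smallest open neighborhood of $P\in\Pi$ has preimage $M_P$. So $c$ is continuous, and the stalk of $R^qc_*\shG$ at $P$ is $H^q(M_P,\shG)$. By Lemma~\ref{lem-acyclic} and the Leray spectral sequence,
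$$H^q(M\setminus Z_r,\shG)=H^q(\Pi,c_*\shG).$$
This is zero for $q>\dim\Pi$ by Grothendieck's vanishing theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comparison}]
Suppose that $m\ge k-r$ and $Z_r=\emptyset$. Then Proposition~\ref{prop-vanishing} gives $H^m(M,\omega_M)=0$, which is absurd. This proves (1).

For (2) we use formal duality, as in \cite[III, \S3]{Ha70}. By Serre duality, $H^i(M,\shF/\shI^l\shF)$ is dual to $\operatorname{Ext}^{m-i}(\shO_M/\shI^l,\shG)$. The direct limit of the latter groups is the local cohomology group $H_Z^{m-i}(M,\shG)$. In view of \eqref{eq-limit}, the map $H^i(M,\shF)\to H^i(\hM,\shF)$ is therefore the transpose of the middle arrow in the exact sequence
$$H^{m-i-1}(M\setminus Z,\shG)\to H^{m-i}_Z(M,\shG)\to H^{m-i}(M,\shG)\to H^{m-i}(M\setminus Z,\shG).$$
If $i\le m-k$, then $m-i-1\ge k-1$. Both outer terms vanish by Proposition~\ref{prop-vanishing} with $r=1$.
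\end{proof}

\section{Excluding rational curves of small degree}

It remains to prove Theorem~\ref{thm-complement} and Corollary~\ref{cor-main}. In this section $X$ is smooth of dimension $n$, and $D$ is the given ample divisor, not a multiple of it. Let $C\not\subset D$ be a rational curve, not necessarily free. Every component of $\Hom(\PP^1,X)$ through its normalization has dimension at least $-K_X\cdot C+n$ \cite[II.1.2]{Ko96}. So $C$ belongs to a family of rational curves with $k\le D\cdot C$ and
\begin{equation}\label{eq-dimension}
m-k\ge n-3-(K_X+D)\cdot C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-complement}]
Suppose that $(K_X+D)\cdot C\le n+r-3$ for some rational curve $C$. By \eqref{eq-dimension} and Theorem~\ref{thm-comparison}(1), there is a point $t\in Z_r$. Let $F$ be a non-contracted irreducible component of $\shC_t$. It does not map into $D$, because $D$ contains no rational curve. Since $\shC_t$ is a tree, $F$ meets each connected component of $f_t^{-1}(D)$ in at most one point. The normalization of $f(F)$ thus has at most $r$ points over $D$, contrary to the hypothesis. This proves the inequality.

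By Mori's cone theorem \cite[Theorem 1.24]{KM98}, nefness only has to be tested on rational curves $C$ with $0<\ell:=-K_X\cdot C\le n+1$. For these,
$$\frac{\ell}{D\cdot C}\le\frac{\ell}{\ell+n+r-2}\le\frac{n+1}{2n+r-1},$$
so $K_X+\frac{n+1}{2n+r-1}D$ has nonnegative degree on $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
A Fano manifold contains a free rational curve $C$ with $-K_X\cdot C\le n+1$ \cite[V.1.6 and II.3.11]{Ko96}. In the situation of (1), we get $(K_X+D)\cdot C=(a-1)(-K_X\cdot C)\le n-4$, and Theorem~\ref{thm-main} applies.

For (2), suppose that $K_X+D$ is not ample. By Kleiman's criterion and the cone theorem \cite[Theorem 3.7]{KM98}, there is a $K_X$-negative extremal ray on which $K_X+D$ is nonpositive. It is spanned by a rational curve $C$. Let $\phi:X\to Y$ be its contraction. We find a rational curve in $D$ in each of three cases, contradicting the hypothesis.

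First suppose that $\dim Y<n$. A general fiber is a Fano manifold with trivial normal bundle, so it contains a rational curve which is free in $X$. The degree of $K_X+D$ on this curve is at most $0\le n-4$, and Theorem~\ref{thm-main} applies.

Next suppose that $\phi$ is birational and contracts a curve $\Gamma\subset D$. Being smooth and ample, $D$ is irreducible and not exceptional. For $H$ ample on $Y$, the divisor $\phi^*H|_D$ is therefore big. Write $\phi^*H|_D\sim_\QQ A+\Delta$ with $A$ ample and $\Delta$ effective. Then $\Delta\cdot\Gamma<0$, and $K_D\cdot\Gamma\le0$ by adjunction. For small rational $\epsilon>0$, the pair $(D,\epsilon\Delta)$ is klt and $K_D+\epsilon\Delta$ is not nef. The cone theorem gives a rational curve in $D$.

Finally suppose that $\phi|_D$ is finite. As $D$ is ample, all fibers of $\phi$ have dimension at most one. By \eqref{eq-dimension}, $C$ belongs to a family with $m\ge k+1\ge2$. The general members of this family are irreducible components of fibers of $\phi$, so only finitely many of them pass through any given point. They thus have no common point and sweep out a variety of dimension $m+1\ge3$. Theorem~\ref{thm-family} gives a rational curve in $D$.
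\end{proof}

\end{document}
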